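\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{co}{Corollary}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Ex{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\A{{\mathcal A}}
\def\e{\varepsilon}
\def\conv{\operatorname{conv}}

\begin{document}

\title[Hyperplane inequality for $p$-convex bodies]{A sharp estimate for hyperplane sections of $p$-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slicing problem for quasi-normed spaces is to find the best constant $C(n,p)$ in the inequality
$$|K|^{\frac{n-1}n}\le C(n,p)\max_{\xi\in S^{n-1}}|K\cap\xi^\bot|$$
for origin-symmetric $p$-convex bodies $K$ in $\R^n$, $0<p\le 1$. For $p=1$ this is Bourgain's problem, and Klartag and Lehec proved that $C(n,1)$ is bounded.

We show that $C(n,p)$ has order
$$1+\sqrt n\,\big(n^{\frac1p-1}-1\big),$$
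uniformly in $n$ and in $p$ bounded away from zero. Thus the slicing theorem fails for every fixed $p<1$, where the order is $n^{1/p-1/2}$, and it remains true exactly when $1-p=O(1/(\sqrt n\log n))$. The isomorphic Busemann--Petty problem for $p$-convex bodies has the same answer. The upper estimate comes from Koldobsky's stability argument for intersection bodies, and the lower estimate from a random construction.
\end{abstract}
\maketitle

\section{Introduction}

Bourgain's slicing problem \cite{Bo, MP} concerns the inequality
\begin{equation}\label{hyper}
|K|^{\frac{n-1}n}\le C\max_{\xi\in S^{n-1}}|K\cap\xi^\bot|.
\end{equation}
Here $K\subset\R^n$, $n\ge2$, we write $\xi^\bot$ for the orthogonal complement of $\xi$, and $|\cdot|$ is Lebesgue measure of the appropriate dimension. Klartag and Lehec \cite{KLe1}, using a bound of Guan \cite{Gu}, proved (\ref{hyper}) for origin-symmetric convex bodies with an absolute constant $C$. A short proof is given in \cite{KLe2}.

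The same question makes sense for the unit balls of quasi-normed spaces. For $0<p\le1$, an origin-symmetric star body $K$ is called {\it $p$-convex} if
$$\|x+y\|_K^p\le\|x\|_K^p+\|y\|_K^p,\qquad x,y\in\R^n.$$
Many central results on convex bodies extend to this class with constants depending only on $p$. Examples are Dvoretzky's theorem \cite{D}, the quotient of subspace theorem \cite{GK}, the reverse Brunn--Minkowski inequality \cite{BBP}, and an isomorphic version of the slicing theorem \cite{Kl}. Does (\ref{hyper}) extend as well? As far as we know, this has not been decided for any $p<1$.

The answer is affirmative for the unit balls of subspaces of $L_p$, because they are intersection bodies \cite{K1}. It is also affirmative for every body contained in an intersection body of comparable volume radius \cite{K4}. Klartag \cite{Kl} noticed that a quasi-convex union of translates of the cross-polytope can have a large isotropic constant. Such a body lies in a bounded dilate of the cross-polytope, so it still has large sections.

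A general upper bound comes from the work of Koldobsky \cite{K3}. He combined a stability theorem for intersection bodies with John's theorem to prove that
\begin{equation}\label{sqrtn}
\mu(M)\le 2\sqrt n\,\max_{\xi\in S^{n-1}}\mu(M\cap\xi^\bot)\,|M|^{1/n}
\end{equation}
for every origin-symmetric convex body $M$ and every measure $\mu$ with even continuous density. The convex hull of a $p$-convex body $K$ lies in $n^{1/p-1}K$ \cite{Pe}, so (\ref{sqrtn}) yields (\ref{hyper}) with $C=2n^{1/p-1/2}$. Klartag and Livshyts \cite{KLi}, improving on \cite{KK}, showed that the order $\sqrt n$ in (\ref{sqrtn}) is optimal for measures; see \cite{KZ} for the corresponding comparison problem. For volume and $p=1$, on the other hand, this factor is not needed.

In this note we find the order of the best constant, including the transition near $p=1$. Put
$$\Phi(n,p)=1+\sqrt n\,\big(n^{\frac1p-1}-1\big).$$

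\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, for $0<p\le1$, every origin-symmetric $p$-convex body $K$ in $\R^n$ satisfies
$$|K|^{\frac{n-1}n}\le C\,\Phi(n,p)\max_{\xi\in S^{n-1}}|K\cap\xi^\bot|.$$
\end{theorem}

This cannot be improved, even if non-central sections are allowed.

\begin{theorem}\label{lower}
For every $p_0\in(0,1)$ there is $c=c(p_0)>0$ with the following property. For all $n\ge2$ and $p_0\le p\le1$ there is an origin-symmetric $p$-convex body $K$ in $\R^n$ such that
$$|K|^{\frac{n-1}n}\ge c\,\Phi(n,p)\,|K\cap H|$$
for every affine hyperplane $H$.
\end{theorem}

\begin{co}\label{cor}
{\rm (i)} For fixed $p<1$, the best constant in {\rm(\ref{hyper})} for $p$-convex bodies has order $n^{1/p-1/2}$.

{\rm (ii)} Inequality {\rm(\ref{hyper})} holds for all $p_n$-convex bodies in $\R^n$, with $C$ independent of $n$, if and only if $1-p_n=O(1/(\sqrt n\log n))$.

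{\rm (iii)} Let $\beta(n,p)$ be the least constant such that, for $p$-convex bodies $K,L$ in $\R^n$, the inequalities $|K\cap\xi^\bot|\le|L\cap\xi^\bot|$, $\xi\in S^{n-1}$, imply $|K|^{\frac{n-1}n}\le\beta(n,p)|L|^{\frac{n-1}n}$. Then
$$c(p_0)\,\Phi(n,p)\le\beta(n,p)\le C\,\Phi(n,p),\qquad p_0\le p\le1.$$
\end{co}

We have not determined how $c(p_0)$ behaves as $p_0\to0$.

Theorem \ref{upper} is proved by the method of \cite{K3}, except that the ellipsoid has to contain only half of the volume of the body. Most of the work goes into Theorem \ref{lower}. There we use sums of random vectors on several scales, an idea from \cite{KK, KLi}, and we place translates of one body at these points, as in the example in \cite{Kl}. The main difficulty is that taking the $p$-convex hull may increase the volume exponentially and destroy the distribution of mass. We prevent this by an extremal choice of the body that is translated.

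\section{Proof of Theorem \ref{upper}}

We begin with the notation. A {\it star body} is a set $K=\{x\in\R^n:\|x\|_K\le1\}$, where $\|\cdot\|_K$ is continuous, positively homogeneous of degree one, and positive away from the origin. All star bodies below are origin-symmetric. The {\it radial function} of $K$ is $\rho_K(\theta)=\|\theta\|_K^{-1}$, $\theta\in S^{n-1}$. Let
$${\mathcal R}f(\xi)=\int_{S^{n-1}\cap\xi^\bot}f$$
be the {\it spherical Radon transform}. In polar coordinates,
\begin{equation}\label{polar}
|K|=\frac1n\int_{S^{n-1}}\rho_K^n,\qquad |K\cap\xi^\bot|=\frac1{n-1}{\mathcal R}(\rho_K^{n-1})(\xi).
\end{equation}

A star body $D$ is an {\it intersection body} if there is a finite non-negative Borel measure $\mu$ on $S^{n-1}$ with
\begin{equation}\label{intbody}
\int_{S^{n-1}}\rho_D\,f=\int_{S^{n-1}}{\mathcal R}f\,d\mu,\qquad f\in C(S^{n-1}).
\end{equation}
Origin-symmetric ellipsoids belong to this class \cite[Corollary 8.1.7]{Ga}. We write $|x|_2$ for the Euclidean norm and $B_2^n$ for its unit ball, and we put $c_n=|B_2^n|^{\frac{n-1}n}/|B_2^{n-1}|$. Then $c_n<1$ and $c_n\to e^{-1/2}$. Integrating the standard Gaussian density over $\sqrt nB_2^n$ shows that
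\begin{equation}\label{ball}
|\sqrt nB_2^n|\le(2\pi e)^{n/2}.
\end{equation}

An origin-symmetric convex body $M$ is {\it isotropic} if $|M|=1$ and $\int_M\langle x,\xi\rangle^2dx=L_M^2$ does not depend on $\xi\in S^{n-1}$. Every origin-symmetric convex body has an isotropic linear image. We use two theorems about isotropic bodies, in which $C_1$ and $C_2$ are absolute constants. The theorem of Klartag and Lehec \cite{KLe1} says that $L_M\le C_1$. The theorem of Paouris \cite{Pa} says that
\begin{equation}\label{paouris}
\big|\{x\in M:\ |x|_2\ge C_2\,t\sqrt n\,L_M\}\big|\le e^{-t\sqrt n},\qquad t\ge1.
\end{equation}

Theorem \ref{upper} follows from a stability result in which the convexity of $K$ is measured only by the volume of its convex hull.

\begin{theorem}\label{stab}
Let $K,L$ be star bodies in $\R^n$, let $\delta\ge0$, and put $v=(|\conv K|/|K|)^{1/n}$. If
\begin{equation}\label{comp}
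|K\cap\xi^\bot|\le|L\cap\xi^\bot|+\delta,\qquad\forall\xi\in S^{n-1},
\end{equation}
then, with an absolute constant $C$,
$$|K|^{\frac{n-1}n}\le C\big(1+\sqrt n\,(v-1)\big)\big(|L|^{\frac{n-1}n}+\delta\big).$$
\end{theorem}

\begin{proof}
We start with the argument of \cite{K2, K3}. Let $D$ be an intersection body. Since $K\cap D\subset K$ and ${\mathcal R}1=(n-1)|B_2^{n-1}|$, formulas (\ref{polar}) and (\ref{comp}) give
$${\mathcal R}\big(\rho_{K\cap D}^{n-1}\big)\le{\mathcal R}\Big(\rho_L^{n-1}+\frac{\delta}{|B_2^{n-1}|}\Big).$$
Integrate this inequality against the measure $\mu$ from (\ref{intbody}). As $\rho_D\ge\rho_{K\cap D}$, we obtain
$$n|K\cap D|\le\int_{S^{n-1}}\rho_D\,\rho_{K\cap D}^{n-1}\le\int_{S^{n-1}}\rho_D\,\rho_L^{n-1}+\frac{\delta}{|B_2^{n-1}|}\int_{S^{n-1}}\rho_D.$$
H\"older's inequality, applied to the last two integrals, yields
\begin{equation}\label{local}
|K\cap D|\le|D|^{1/n}\big(|L|^{\frac{n-1}n}+c_n\delta\big).
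\end{equation}

Put $t=1+\sqrt n(v-1)$. By (\ref{local}), it is enough to find an origin-symmetric ellipsoid $D$ with
\begin{equation}\label{ell}
|K\cap D|\ge\tfrac12|K|,\qquad |D|^{1/n}\le Ct\,|K|^{1/n}.
\end{equation}
Let $M=\conv K$. If $v\ge2$, John's theorem \cite{J} provides an ellipsoid $D\supset M$ with $|D|^{1/n}\le\sqrt n\,v|K|^{1/n}\le2t|K|^{1/n}$.

Let $v<2$. The conditions (\ref{ell}) are invariant under invertible linear maps, so we may assume that $M$ is isotropic. Then $|K|=v^{-n}$. Take $D=C_1C_2t\sqrt nB_2^n$. By (\ref{paouris}),
$$|K\setminus D|\le e^{-\sqrt n}e^{-n(v-1)}\le\tfrac12v^{-n}=\tfrac12|K|.$$
The second condition in (\ref{ell}) follows from (\ref{ball}), because $|K|^{1/n}>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $x$ be a boundary point of $\conv K$. By Carath\'eodory's theorem in a supporting hyperplane, $x$ is a convex combination $\sum_{l=1}^n\lambda_lx_l$ of $n$ points of $K$. Hence $\|x\|_K^p\le\sum\lambda_l^p\le n^{1-p}$, and therefore $v\le n^{1/p-1}$. Apply Theorem \ref{stab} with $\delta=\max_\xi|K\cap\xi^\bot|$ and $L=\eta B_2^n$, and let $\eta\to0$.
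\end{proof}

\section{Proof of Theorem \ref{lower}}

In this section $c$ and $C$ denote positive constants that depend only on $p_0$ and may change from line to line. Write $\Phi=\Phi(n,p)$. When $\Phi$ is bounded by a constant depending on $p_0$, the Euclidean ball has the required property. So we assume that $\Phi$ is sufficiently large in terms of $p_0$. Then $p<1$, and $n$ is also large, because $\Phi\le n^{1/p_0}$. Put
$$\e=\frac1p-1,\qquad k=n^{1/8},\qquad\omega=1-k^{-\e}.$$
We have
\begin{equation}\label{param}
\e\ge\frac1{2\sqrt n\log n},\qquad n^\e-1\le8\omega n^\e,\qquad\omega^\e\ge c.
\end{equation}
The first inequality follows from $\Phi\ge2$. The second is $1-x^8\le8(1-x)$ for $x=k^{-\e}$. The third follows from $\omega\ge\min(1,\e)/9$ and $\e\le1/p_0$.

Let $J_1,\dots,J_m$ be disjoint sets with $\#J_i=16^in$, and let $J$ be their union. Let $g_j\in\R^n$, $j\in J$, and $b\in(0,1)$. The vectors $g_j$ and the numbers $b,m$ are chosen below. For $t\in\R^J$ define
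$$Gt=\sum_{j\in J}t_jg_j,\qquad\phi(t)=\frac1{bn}\sum_{i=1}^m\ i\sum_{j\in J_i}|\sqrt n\,t_j|^p.$$
Then $\phi(t+t')\le\phi(t)+\phi(t')$ and $\phi(\lambda t)=|\lambda|^p\phi(t)$. Put $B=\sqrt nB_2^n$ and
$$W(s,u)=sB+\{Gt:\ \phi(t)\le u\},\qquad s,u\ge0.$$
These sets are compact, origin-symmetric and star-shaped about the origin, and they increase with $s$ and $u$. We estimate their volume by random rounding, a form of Maurey's empirical method \cite{Pi}.

\begin{lemma}\label{vol}
There is $b=b(p_0)\in(0,1)$ such that, for any $m$ and any vectors with $|g_j|_2\le2\sqrt n$,
$$|W(1,4)|\le e^{n/8}|B|.$$
\end{lemma}

\begin{proof}
Let $\phi(t)\le4$. Independently round each $\sqrt n\,t_j$ up or down to an integer $z_j$, in such a way that $\Ex z_j=\sqrt n\,t_j$. Then $\Ex|z_j|=|\sqrt n\,t_j|$, so
$$\Ex|z_j|^p\le|\sqrt n\,t_j|^p,\qquad\operatorname{Var}z_j\le\min(1,|\sqrt n\,t_j|)\le|\sqrt n\,t_j|^p.$$
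It follows that
$$\Ex\sum_i i\sum_{j\in J_i}|z_j|^p\le4bn,\qquad\Ex\,|Gt-n^{-1/2}Gz|_2^2\le16bn.$$
By Markov's inequality, there is $z\in\Z^J$ with
\begin{equation}\label{round}
\sum_i i\sum_{j\in J_i}|z_j|^p\le12bn,\qquad Gt\in n^{-1/2}Gz+\sqrt{48b}\,B.
\end{equation}
For any $\theta>0$, the number of $z\in\Z^J$ satisfying the first condition in (\ref{round}) is at most
$$e^{12\theta bn}\prod_{i=1}^m\Big(1+2\sum_{l\ge1}e^{-\theta il^p}\Big)^{16^in}\le\exp\Big(12\theta bn+2n\sum_{i,l\ge1}16^ie^{-\theta il^{p_0}}\Big).$$
Choose $\theta=\theta(p_0)$ so that the double sum is at most $1/64$. Then choose $b$ with $12\theta b\le1/32$ and $\sqrt{48b}\le1/16$. Now $W(1,4)$ is covered by at most $e^{n/16}$ translates of $(1+\frac1{16})B$.
\end{proof}

Fix this $b$, and put
$$b_1=\frac b2\Big(\sum_{i\ge1}i\,2^{-ip_0}\Big)^{-1},\qquad R=\frac{(b_1\omega n)^{1/p}}{\sqrt n},\qquad R_i=2^{-i}R.$$
By (\ref{param}),
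\begin{equation}\label{R}
c\sqrt n\,(n^\e-1)\le R\le n^{1/p_0}.
\end{equation}
In particular $R\ge c\Phi$, so $R$ is large. Let $m\ge1$ be the integer with $20\le R_m<40$.

Let $\A$ be the set of all $\alpha\in\R^J$ that have exactly one non-zero coordinate in each $J_i$, this coordinate being $\pm R_i$. Since $m\le C\log n$,
\begin{equation}\label{card}
\#J\le n^C,\qquad\#\A\le\exp(C\log^2n).
\end{equation}
The choice of $R$ gives
\begin{equation}\label{phialpha}
\phi(\alpha)\le\omega/2,\qquad\alpha\in\A.
\end{equation}

\begin{lemma}\label{vectors}
There are vectors $g_j$, $j\in J$, with the following properties.

{\rm (a)} $|g_j|_2\le2\sqrt n$ for all $j$.

{\rm (b)} For every $\xi\in S^{n-1}$ and every interval $I$ of length $|I|\ge1$,
$$\#\{\alpha\in\A:\ \langle G\alpha,\xi\rangle\in I\}\le\frac{C|I|}R\,\#\A.$$

{\rm (c)} If $\phi(t)\le4$ and $Gt\in2B$, then $|t_j|<8$ for all $j$.
\end{lemma}

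\begin{proof}
Let the $g_j$ be independent standard Gaussian vectors. By Gaussian concentration, (a) fails with probability at most $\#J\,e^{-n/2}$.

Next consider (c). Let $W_j$ be the set $W(1,4)$ formed with $0$ in place of $g_j$. It is independent of $g_j$. If (c) fails at the index $j$, then $t_jg_j\in2W_j$ with $|t_j|\ge8$, so $g_j\in\frac14W_j$. Condition on the other vectors, and suppose that they satisfy (a). By Lemma \ref{vol} and (\ref{ball}), the probability that $g_j\in\frac14W_j$ is at most
$$(2\pi)^{-n/2}4^{-n}e^{n/8}(2\pi e)^{n/2}\le2^{-n}.$$
In view of (\ref{card}), properties (a) and (c) hold together with probability at least $3/4$.

For (b), let $d_i$ be the supremum, over all half-spaces, of the absolute difference between the Gaussian measure and the empirical measure of $(g_j)_{j\in J_i}$. For $N$ independent samples and a class of sets of Vapnik--Chervonenkis dimension $d$, the expectation of such a supremum is at most $C\sqrt{d/N}$; see \cite[Theorem 8.3.23]{V}. For half-spaces $d=n+1$, so $\Ex d_i\le C4^{-i}$. Thus we can fix vectors satisfying (a), (c) and $\sum_i2^id_i\le C$.

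Let $\alpha$ be uniformly distributed on $\A$. Then $\langle G\alpha,\xi\rangle=X_1+\dots+X_m$, where the $X_i=\sum_{j\in J_i}\alpha_j\langle g_j,\xi\rangle$ are independent. Let $Z_i$ be centered Gaussian variables of variance $R_i^2$, independent of each other and of $\alpha$. The distributions of $X_i$ and $Z_i$ differ by at most $2d_i$ on every interval. Integrating over level sets, we get
$$|\Ex\psi(X_i)-\Ex\psi(Z_i)|\le2d_i\sup\psi$$
for every bounded log-concave function $\psi\ge0$.

Replace $X_i$ by $Z_i$ one at a time, in the order $i=m,\dots,1$. At step $i$ we condition on $X_1,\dots,X_{i-1}$, and then $\psi$ is a translate of the log-concave function
$$x\mapsto\Prob(x+Z_{i+1}+\dots+Z_m\in I).$$
Its supremum is at most $|I|/R_{i+1}$ if $i<m$, and at most $1\le40|I|/R_m$ if $i=m$. Hence
$$\Prob(\langle G\alpha,\xi\rangle\in I)\le\frac{|I|}{R_1}+\frac{80|I|}R\sum_{i=1}^m2^id_i\le\frac{C|I|}R.\qedhere$$
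\end{proof}

Fix vectors as in Lemma \ref{vectors}. The next lemma estimates sections by volumes.

\begin{lemma}\label{sect}
Let $W=W(s,u)$ with $\frac12\le s\le1$, and let $H$ be an affine hyperplane. Then $|W\cap H|\le4|W|$, and for $\frac12\le\lambda\le1$,
$$\sum_{\alpha\in\A}|(\lambda G\alpha+W)\cap H|\le\frac CR\,\#\A\,|W|.$$
\end{lemma}

\begin{proof}
Let $H=\{x:\langle x,\xi\rangle=a\}$ with $\xi\in S^{n-1}$, and let $W^+=\sqrt{1+1/n}\,W$. Then $|W^+|\le2|W|$. Take $x=y+Gt\in W$, where $y\in sB$ and $\phi(t)\le u$. For one of the two signs,
$$|y\pm\tau\xi|_2^2\le|y|_2^2+\tau^2\le s^2(n+1),\qquad0\le\tau\le\tfrac12.$$
So $W^+$ contains a segment of length $1/2$, parallel to $\xi$, with endpoint $x$. By Fubini's theorem, for every $z\in\R^n$,
$$|(z+W)\cap H|\le2\,\big|\{x\in W^+:\ |\langle x+z,\xi\rangle-a|\le\tfrac12\}\big|.$$
The first assertion is the case $z=0$. For the second, sum over $z=\lambda G\alpha$ and apply Lemma \ref{vectors}(b) for each fixed $x\in W^+$.
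\end{proof}

We now choose the body to be translated. The function $u\mapsto|W(1,u)|$ is non-decreasing and right-continuous. So $e^{-nu/8}|W(1,u)|$ attains its maximum on $[0,4]$ at some point $u_0$. Comparing with $u=0$ and using Lemma \ref{vol}, we see that $u_0\le1$. Put
$$Q=W(1,u_0).$$
By the choice of $u_0$,
\begin{equation}\label{extr}
|W(1,u)|\le e^{n(u-u_0)/8}|Q|,\qquad0\le u\le4.
\end{equation}
Consequently,
\begin{equation}\label{drop}
|W(1-\sigma,\ u_0+\sigma+r)|\le e^{-n\sigma/2+nr/4}|Q|,\qquad0\le\sigma,r\le\tfrac12.
\end{equation}
Indeed, the set on the left equals $(1-\sigma)W(1,u)$, where
$$u=\frac{u_0+\sigma+r}{(1-\sigma)^p}\le(u_0+\sigma+r)(1+2\sigma)\le u_0+4\sigma+2r\le4.$$

Let $K$ be the closure of the set of all finite sums
\begin{equation}\label{sum}
x=\sum_l\lambda_l(G\alpha_l+y_l),\qquad\alpha_l\in\A,\quad y_l\in Q,\quad\lambda_l\ge0,\quad\sum_l\lambda_l^p\le1.
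\end{equation}
The set $K$ is compact, origin-symmetric and closed under $p$-convex combinations, and it contains $2^{-\e}B$. Hence it is a $p$-convex body. By (\ref{phialpha}), $K\subset W(1,2)$, so Lemma \ref{vol} and (\ref{ball}) give
\begin{equation}\label{small}
|K|^{1/n}\le5.
\end{equation}

\begin{lemma}\label{sections}
For every affine hyperplane $H$,
$$|K\cap H|\le\frac CR\,n^\e\,\#\A\,|Q|.$$
\end{lemma}

\begin{proof}
We cover the sums (\ref{sum}) by finitely many compact sets, which then cover $K$. Put $q_l=\lambda_l^p$, and order the terms so that $q_1\ge q_2\ge\dots$. Let
$$s=\sum_l\lambda_l=\sum_lq_l^{1+\e},\qquad h=(\omega n)^{-1/p}.$$
Note that $\sum_l\lambda_ly_l\in W(s,u_0)$ and $\omega h^p=1/n$.

\smallskip
{\it Case 1: $q_1\ge1-1/k$.} Let $\tau=1-q_1$. Then $\sum_{l\ge2}q_l\le\tau\le1/k$, so
$$s\le q_1+\tau k^{-\e}=1-\omega\tau.$$
Let $\nu\ge0$ be the integer with $1-(\nu+1)h<\lambda_1\le1-\nu h$, and put $\tau_\nu=1-(1-\nu h)^p$. Since $n$ is large, $1-\nu h\ge\lambda_1\ge1/2$. The function $x^p$ is concave and subadditive, so
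$$p\nu h\le\tau_\nu\le\tau\le\tau_\nu+h^p.$$
By (\ref{phialpha}),
$$\phi\Big(\sum_l\lambda_l\alpha_l-(1-\nu h)\alpha_1\Big)\le\frac\omega2(h^p+\tau)\le\omega\tau_\nu+\frac1n.$$
Thus
$$x\in(1-\nu h)G\alpha_1+W\Big(1-\omega\tau_\nu,\ u_0+\omega\tau_\nu+\frac1n\Big).$$
Sum the volumes of the sections of these sets over $\alpha_1\in\A$ and over the finitely many $\nu$ that occur. By Lemma \ref{sect} and (\ref{drop}), the total is at most
$$\frac CR\,\#\A\,|Q|\sum_{\nu\ge0}e^{-p\nu\,n\omega h/2}\le\frac CR\,n^\e\,\#\A\,|Q|,$$
because $n\omega h=(\omega n)^{-\e}\ge n^{-\e}$.

\smallskip
{\it Case 2: $q_1<1-1/k$.} Now let $\tau$ be the sum of those $q_l$ that are smaller than $1/k$. We have two bounds for $s$:
$$s\le1-\tau+\tau k^{-\e}=1-\omega\tau,\qquad s\le q_1^\e\le e^{-\e/k}.$$
So $\sigma'=\min(1-s,1/2)$ satisfies $\sigma'\ge\omega\tau/2$ and $\sigma'\ge\e/(2k)$. Round $\sigma'$ down to a multiple $\sigma$ of $1/n$.

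There are at most $k$ indices with $q_l\ge1/k$. For these indices round $\lambda_l$ down to a multiple $\lambda_l'$ of $h$, and let $z$ be the sum of the corresponding vectors $\lambda_l'G\alpha_l$. By (\ref{phialpha}),
$$x\in z+W\Big(s,\ u_0+\frac\omega2(\tau+kh^p)\Big)\subset z+W\Big(1-\sigma,\ u_0+\sigma+\frac kn\Big).$$
By (\ref{card}), the number of possible pairs $(z,\sigma)$ is at most
$$n\big((1+1/h)\,\#\A\big)^k\le\exp(Ck\log^2n).$$
By Lemma \ref{sect} and (\ref{drop}), the sections of these sets have total volume at most
$$4\exp\Big(Ck\log^2n-\frac{n\e}{4k}+\frac12+\frac k4\Big)|Q|.$$
Here $k=n^{1/8}$, while $n\e/k\ge n^{3/8}/(2\log n)$ by (\ref{param}). For large $n$ the total is less than $n^{-1/p_0}|Q|\le|Q|/R$.
\end{proof}

\begin{lemma}\label{big}
$|K|\ge c\,n^\e\,\#\A\,|Q|$.
\end{lemma}

\begin{proof}
Let
$$Q_0=B+\{Gt:\ \phi(t)\le u_0,\ |t_j|\le1\ \text{for all }j\}\subset Q.$$
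We first show that $|Q_0|\ge|Q|/2$. A point of $Q\setminus Q_0$ lies in $B+Gt$, where $\phi(t)\le u_0$ and $1<|t_j|\le n^{1/p_0}$ for some $j$. Subtract from $t_j$ the nearest integer $z$. This decreases $\phi(t)$ by at least
$$\eta=(1-2^{-p})\,n^{p/2-1}/b.$$
So $Q\setminus Q_0$ is empty if $u_0<\eta$. Otherwise it is covered by at most $n^C$ sets $zg_j+W(1,u_0-\eta)$. By (\ref{extr}), each of them has volume at most $\exp(-cn^{p_0/2})|Q|$, and the claim follows.

For $\alpha\in\A$, put
$$T_\alpha=\big\{\lambda G\alpha:\ 1-\tfrac1n\le\lambda\le1\big\}+\big(1-\tfrac1n\big)Q_0.$$
Since $Q$ is star-shaped, $T_\alpha\subset K$. These sets are pairwise disjoint. Indeed, if $T_\alpha$ meets $T_{\alpha'}$, then $Gt\in2B$ for some
$$t=\lambda\alpha-\lambda'\alpha'+t'-t'',$$
where $\frac12\le\lambda,\lambda'\le1$, the coordinates of $t'$ and $t''$ lie in $[-1,1]$, and $\phi(t)\le\omega+2u_0\le3$. If $\alpha\ne\alpha'$, there is $j$ with $\alpha_j\ne0$ and $\alpha_j'\in\{0,-\alpha_j\}$. Then $|t_j|\ge R_m/2-2\ge8$, contrary to Lemma \ref{vectors}(c).

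For $w\ne0$, let $\pi(w)$ be $|w|_2$ times the volume of the orthogonal projection of $Q_0$ onto $w^\bot$, and let $\pi(0)=0$. The set $T_\alpha$ contains a translate of $(1-\frac1n)Q_0$. Every line parallel to $G\alpha$ that meets $T_\alpha$ does so in a set of length at least $|G\alpha|_2/n$. Hence, with $\alpha$ uniformly distributed on $\A$,
\begin{equation}\label{tubes}
|K|\ge\sum_{\alpha\in\A}|T_\alpha|\ge c\,\#\A\Big(|Q_0|+\frac1n\,\Ex\,\pi(G\alpha)\Big).
\end{equation}

The Loomis--Whitney inequality \cite{LW}, after a linear change of variables, states that
$$\pi(w_1)\cdots\pi(w_n)\ge|\det(w_1,\dots,w_n)|\ |Q_0|^{n-1}.$$
Let $w_1,\dots,w_n$ be independent copies of $G\alpha$, and let $\Delta$ be their determinant. Lemma \ref{vectors}(b), applied to $I=[-cR,cR]$ with $c$ small, shows that $\Ex\langle G\alpha,\xi\rangle^2\ge cR^2$ for all $\xi\in S^{n-1}$. Therefore
$$\Ex\Delta^2=n!\,\det\Ex(G\alpha\otimes G\alpha)\ge(cR\sqrt n)^{2n}.$$
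On the other hand, $|G\alpha|_2\le2R\sqrt n$, so $|\Delta|\le(2R\sqrt n)^n$. It follows that $\Ex|\Delta|\ge(cR\sqrt n)^n$. Taking expectations in the Loomis--Whitney inequality and using $|Q_0|^{1/n}\le|K|^{1/n}\le5$, we get
$$\Ex\,\pi(G\alpha)\ge cR\sqrt n\,|Q_0|^{\frac{n-1}n}\ge cR\sqrt n\,|Q_0|.$$
Now (\ref{tubes}) gives $|K|\ge c\,\#\A\,|Q|\,(1+R/\sqrt n)$, and $1+R/\sqrt n\ge cn^\e$ by (\ref{R}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemmas \ref{sections} and \ref{big}, $|K|\ge cR\,|K\cap H|$ for every affine hyperplane $H$. Together with (\ref{small}) and $R\ge c\Phi$, this gives
$$|K|^{\frac{n-1}n}\ge\tfrac15|K|\ge c\,\Phi\,|K\cap H|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows at once from Theorems \ref{upper} and \ref{lower}.

For (ii), note that a $\frac12$-convex body is $p$-convex for all $p\le\frac12$. By (i), the constant can be bounded only if $p_n\ge\frac12$ for large $n$. In this range the best constant has order $\Phi(n,p_n)$, which is bounded if and only if $(1-p_n)\log n=O(n^{-1/2})$.

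The upper bound in (iii) is Theorem \ref{stab} with $\delta=0$ and $v\le n^{1/p-1}$. For the lower bound, take $K$ from Theorem \ref{lower}, and let $L$ be the Euclidean ball whose central sections have volume $\max_\xi|K\cap\xi^\bot|$. Then
$$|L|^{\frac{n-1}n}=c_n\max_{\xi\in S^{n-1}}|K\cap\xi^\bot|\le\frac{|K|^{\frac{n-1}n}}{c\,\Phi(n,p)}.\qedhere$$
\end{proof}

\begin{thebibliography}{KLe2}

\bibitem[BBP]{BBP} J. Bastero, J. Bernu\'es and A. Pe\~na, {\it An extension of Milman's reverse Brunn--Minkowski inequality}, Geom. Funct. Anal. 5 (1995), 572--581.

\bibitem[Bo]{Bo} J. Bourgain, {\it On high-dimensional maximal functions associated to convex bodies}, Amer. J. Math. 108 (1986), 1467--1476.

\bibitem[D]{D} S. J. Dilworth, {\it The dimension of Euclidean subspaces of quasi-normed spaces}, Math. Proc. Cambridge Philos. Soc. 97 (1985), 311--320.

\bibitem[Ga]{Ga} R. J. Gardner, {\it Geometric tomography}, 2nd ed., Cambridge University Press, 2006.

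\bibitem[GK]{GK} Y. Gordon and N. J. Kalton, {\it Local structure theory for quasi-normed spaces}, Bull. Sci. Math. 118 (1994), 441--453.

\bibitem[Gu]{Gu} Q. Guan, {\it A note on Bourgain's slicing problem}, arXiv:2412.09075.

\bibitem[J]{J} F. John, {\it Extremum problems with inequalities as subsidiary conditions}, Courant Anniversary Volume, Interscience, 1948, 187--204.

\bibitem[Kl]{Kl} B. Klartag, {\it An isomorphic version of the slicing problem}, J. Funct. Anal. 218 (2005), 372--394.

\bibitem[KK]{KK} B. Klartag and A. Koldobsky, {\it An example related to the slicing inequality for general measures}, J. Funct. Anal. 274 (2018), 2089--2112.

\bibitem[KLe1]{KLe1} B. Klartag and J. Lehec, {\it Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. 35 (2025).

\bibitem[KLe2]{KLe2} B. Klartag and J. Lehec, {\it A note on slicing}, arXiv:2611.32328.

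\bibitem[KLi]{KLi} B. Klartag and G. V. Livshyts, {\it The lower bound for Koldobsky's slicing inequality via random rounding}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2266, Springer, 2020, 43--63.

\bibitem[K1]{K1} A. Koldobsky, {\it Intersection bodies, positive definite distributions, and the Busemann--Petty problem}, Amer. J. Math. 120 (1998), 827--840.

\bibitem[K2]{K2} A. Koldobsky, {\it Stability in the Busemann--Petty and Shephard problems}, Adv. Math. 228 (2011), 2145--2161.

\bibitem[K3]{K3} A. Koldobsky, {\it A $\sqrt n$ estimate for measures of hyperplane sections of convex bodies}, Adv. Math. 254 (2014), 33--40.

\bibitem[K4]{K4} A. Koldobsky, {\it Slicing inequalities for measures of convex bodies}, Adv. Math. 283 (2015), 473--488.

\bibitem[KZ]{KZ} A. Koldobsky and A. Zvavitch, {\it Isomorphic Busemann--Petty for arbitrary measures: the sharp order}, arXiv:2608.02098.

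\bibitem[LW]{LW} L. H. Loomis and H. Whitney, {\it An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

\bibitem[MP]{MP} V. Milman and A. Pajor, {\it Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Lecture Notes in Math. 1376, Springer, 1989, 64--104.

\bibitem[Pa]{Pa} G. Paouris, {\it Concentration of mass on convex bodies}, Geom. Funct. Anal. 16 (2006), 1021--1049.

\bibitem[Pe]{Pe} N. T. Peck, {\it Banach--Mazur distances and projections on $p$-convex spaces}, Math. Z. 177 (1981), 131--142.

\bibitem[Pi]{Pi} G. Pisier, {\it Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. 5, \'Ecole Polytechnique.

\bibitem[V]{V} R. Vershynin, {\it High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
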